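\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand\Erw{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\cG{\mathcal G}
\newcommand\cX{\mathcal X}
\newcommand\cE{\mathcal E}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Zeq{Z^{\mathrm{eq}}}
\newcommand\pv{p_{\mathrm v}}
\newcommand\pe{p_{\mathrm e}}

\begin{document}

\title{On the number of total colourings of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every fixed $d\ge3$ the random $d$-regular graph $G(n,d)$ has total chromatic number $d+1$ with high probability, and that an optimal colouring can be chosen equitable. Thus almost all $d$-regular graphs satisfy the Total Colouring Conjecture of Behzad and Vizing with one colour to spare. The same follows for the conjecture of Zhang, Liu and Wang on neighbour-distinguishing edge colourings, where the bound $\lceil 3d/2\rceil$ of Greenhill and Ruci\'nski drops to the optimal value $d+1$. For every $k\ge d+1$ we also find the limiting distribution of the logarithm of the number of total $k$-colourings, which is governed by the short cycles of the graph.
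\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A \emph{total $k$-colouring} of a graph $G$ assigns colours from $[k]=\{1,\dots,k\}$ to its vertices and edges so that adjacent vertices, adjacent edges, and a vertex and an incident edge always receive different colours. The least $k$ for which this is possible is the \emph{total chromatic number} $\chi''(G)$. If $G$ has maximum degree $\Delta$, then clearly $\chi''(G)\ge\Delta+1$. In the 1960s Behzad~\cite{Behzad} and Vizing~\cite{Vizing} conjectured that $\chi''(G)\le\Delta+2$. This is known for $\Delta\le5$~\cite{Kostochka5}, and Molloy and Reed~\cite{MolloyReed} proved the bound $\Delta+10^{26}$ for large $\Delta$.

Graphs with $\chi''(G)=\Delta+1$ are said to be of \emph{Type~1}. For a regular graph this is a rigid requirement, since every colour must then occur at every vertex, either on the vertex itself or on one of its edges. Recognising Type~1 graphs is NP-hard even among regular bipartite graphs~\cite{MSA}.

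It is natural to ask what happens typically. McDiarmid and Reed~\cite{McDiarmidReed} showed that almost all graphs on $n$ vertices are of Type~1. Such graphs, however, have very few vertices of maximum degree. The random $d$-regular graph $G(n,d)$ has no slack of this kind. It is locally tree-like, but for graphs of large girth the picture is incomplete as well. Kostochka's theorem on list edge colouring~\cite{KostochkaGirth} gives $\chi''\le\Delta+3$ for them, and their \emph{fractional} total chromatic number tends to $\Delta+1$ as the girth grows~\cite{KKK,KKS}. Brinkmann, Preissmann and Sasaki~\cite{BPS} asked whether any cubic graph of girth at least five fails to be of Type~1. For edge colourings the typical behaviour has long been understood: when $n$ is even, $G(n,d)$ is $d$-edge-colourable with high probability, by work of Robinson and Wormald~\cite{RW1,RW2}. We are not aware of an earlier result that determines $\chi''(G(n,d))$ for any fixed $d\ge3$.

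Two related conjectures also predict that $\Delta+2$ colours suffice. The first, due to Wang~\cite{Wang}, concerns \emph{equitable} total colourings, in which the numbers of elements of any two colours differ by at most one. The second, due to Zhang, Liu and Wang~\cite{ZLW}, concerns proper edge colourings in which adjacent vertices see different sets of colours. Writing $\mathrm{ndi}(G)$ for the least number of colours in such a colouring, it asserts that $\mathrm{ndi}(G)\le\Delta+2$ for connected graphs on at least six vertices. Hatami~\cite{Hatami} proved the bound $\Delta+300$ for large $\Delta$, which Joret and Lochet~\cite{JL} lowered to $\Delta+19$. Greenhill and Ruci\'nski~\cite{GR} studied the conjecture for random regular graphs. They showed that $\mathrm{ndi}(G(n,d))\le\lceil3d/2\rceil$ with high probability for $d\ge4$, which confirms it for $d=4$.

In this paper we determine all three parameters of $G(n,d)$ for every fixed $d\ge 3$.

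\subsection{Results}
Our first theorem says that the trivial lower bound is typically attained.

\begin{theorem}\label{Thm_type}
Let $d\ge3$ be fixed. With high probability, $G(n,d)$ has an equitable total colouring with $d+1$ colours. In particular, $\chi''(G(n,d))=d+1$ with high probability.
\end{theorem}

We obtain this by counting. Let $Z_k(G)$ be the number of total $k$-colourings of $G$. For $k\ge d+1$ put $t=1/(k-2)$ and $\theta=\arccos(1-t/2)$, and for $l\ge1$ let
\begin{equation}\label{eq_delta}
\lambda_l=\frac{(d-1)^l}{2l},\qquad
\delta_l=(k^2-3k+1)\,t^{2l}+2(k-1)(-t)^l\cos(l\theta).
\end{equation}

\begin{theorem}\label{Thm_main}
Let $d\ge3$ and $k\ge d+1$ be fixed, and let $(X_l)_l$ be independent Poisson variables with means $\lambda_l$. Then the series
$$W=\sum_{l\ge3}\bigl[X_l\ln(1+\delta_l)-\lambda_l\delta_l\bigr]$$
converges almost surely and in $L^2$, and $\ln Z_k(G(n,d))-\ln\Erw[Z_k(G(n,d))]$ converges in distribution to $W$.
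\end{theorem}

\begin{corollary}\label{Cor}
Let $d\ge3$ be fixed.
\begin{enumerate}
\item With high probability $\mathrm{ndi}(G(n,d))=d+1$. There is even a proper edge colouring with colours $1,\dots,d+1$ in which adjacent vertices have different colour sums.
\item For every fixed $g$, almost all $d$-regular graphs of girth at least $g$ are of Type~1.
\item For $k\ge d+1$, choose a $d$-regular graph on $[n]$ together with a total $k$-colouring uniformly among all such pairs. The resulting graph and $G(n,d)$ are mutually contiguous.
\end{enumerate}
\end{corollary}

\subsection{Discussion and further related work}
The guiding idea comes from Rassmann's analysis~\cite{Rassmann} of vertex colourings of $G(n,m)$. One computes the second moment of the number of colourings up to a factor $1+o(1)$, if need be after prescribing the colour densities, and checks that short cycles account for all of the variance. The limit law of the logarithm can then be read off. This rests on the small subgraph conditioning method of Robinson and Wormald~\cite{RW1,RW2} and Janson~\cite{Janson}. The method was applied to edge colourings in~\cite{Janson,MRRW} and to vertex colourings of regular graphs in~\cite{KPW}. For recent applications see~\cite{FPG,GIL}.

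The obstacle for total colourings is the optimisation problem behind the second moment. Two total colourings overlap in a vertex colour and an edge colour at once, so the overlap has four indices, and the constraints tie the vertex part to the edge part. We split the problem into one inequality at an edge and one at a vertex. The edge inequality extends the row-by-row bound of Achlioptas and Naor~\cite{AchNaor} to matrices with arbitrary marginals. The vertex inequality follows from the sharp entropy inequality for permutations of Bristiel and Caputo~\cite{BC}, by the standard tensorisation argument. The two constants fit together for all $d\ge3$, although only narrowly for $d=3$. The constants in the moments are determinants whose logarithms expand into cycle contributions, as in~\cite{GSV,GJR}.

Throughout, $d$ is fixed. We do not treat degrees growing with $n$, and we do not decide whether \emph{every} regular graph of large girth is of Type~1.

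\subsection{Preliminaries and notation}
Asymptotics refer to $n\to\infty$ with $dn$ even, and implicit constants may depend on $d$ and $k$. For a probability distribution $\mu$ on a finite set $S$ we write
$$D(\mu)=\sum_{s\in S}\mu(s)\ln\bigl(|S|\mu(s)\bigr)$$
for its relative entropy with respect to the uniform distribution on $S$. For a random variable, $D$ refers to its law. We freely use the chain rule, the convexity of $D$ and Pinsker's inequality. Let $\pi_N(\mu)$ be the probability that $N$ independent uniform samples from $S$ have empirical distribution $\mu$. If $N\mu$ is integral, then Stirling's formula gives
\begin{equation}\label{eq_types}
\pi_N(\mu)=N^{O(1)}e^{-ND(\mu)},\qquad\text{and}\qquad
\pi_N(\mu)=\Theta\bigl(N^{-(|S|-1)/2}e^{-ND(\mu)}\bigr)\ \text{ if }\min_s\mu(s)\ge\frac1{2|S|}.
\end{equation}

We work in the configuration model $\cG=\cG(n,d)$. Each $v\in[n]$ has half-edges $(v,1),\dots,(v,d)$. These $dn$ half-edges are listed in a uniformly random order, and those in positions $2j-1$ and $2j$ form an edge. Let $C_l$ be the number of cycles of length $l$, so that $C_1$ counts loops and $C_2$ counts pairs of parallel edges.

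\begin{fact}[\cite{Bollobas}]\label{Fact_cyc}
For every fixed $L$, the vector $(C_1,\dots,C_L)$ converges in distribution to $(X_1,\dots,X_L)$. Conditioned on $C_1=C_2=0$, the graph $\cG$ is distributed as $G(n,d)$.
\end{fact}

\section{Outline of the proof}

Fix $d\ge3$ and $k\ge d+1$. We begin by describing total colourings locally. Let $\Omega$ be the set of injections $\omega:\{0,1,\dots,d\}\to[k]$. We think of $\omega_0$ as the colour of a vertex and of $\omega_i$ as the colour of its $i$th half-edge. The \emph{state} of that half-edge is
$$x_i(\omega)=(\omega_0,\omega_i)\in\cX=\{(a,c)\in[k]^2:a\ne c\}.$$
Two states $(a,c)$ and $(a',c')$ are \emph{compatible} if $c=c'$ and $a\ne a'$. Each state is compatible with exactly $k-2$ states. Let $Z$ be the number of maps $[n]\to\Omega$ under which every edge of $\cG$ joins half-edges with compatible states. If $\cG$ is simple, then $Z=Z_k(\cG)$. Put
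$$\Lambda=|\Omega|\left(\frac{k-2}{k(k-1)}\right)^{d/2}.$$

\begin{proposition}\label{Prop_first}
We have
$$\Erw[Z]\sim\Lambda^n\bigl(1-(d-1)t^2\bigr)^{-(k^2-3k+1)/2}\bigl(1+(d-1)t(2-t)+(d-1)^2t^2\bigr)^{-(k-1)/2}.$$
\end{proposition}

Next we need the effect of short cycles on the first moment. We write $(x)_j$ for the falling factorial.

\begin{proposition}\label{Prop_cyc}
For all fixed integers $j_1,\dots,j_L\ge0$,
$$\frac{\Erw\bigl[Z\prod_{l\le L}(C_l)_{j_l}\bigr]}{\Erw[Z]}\to\prod_{l\le L}\bigl(\lambda_l(1+\delta_l)\bigr)^{j_l}.$$
\end{proposition}

The proof is routine and is given in the appendix. The main work lies in showing that these cycles explain the entire variance.

\begin{proposition}\label{Prop_second}
We have $\Erw[Z^2]/\Erw[Z]^2\to\exp\bigl(\sum_{l\ge1}\lambda_l\delta_l^2\bigr)<\infty$.
\end{proposition}

To find equitable colourings we prescribe the colour densities. Let $k=d+1$. Choose integers $N_1,\dots,N_k$ with sum $n$, all congruent to $n$ modulo $2$, any two of which differ by at most $2$. This is possible because $kn\equiv n\pmod 2$. Let $\Zeq$ count those maps counted by $Z$ that give colour $a$ to exactly $N_a$ vertices, for each $a$. In such a colouring, colour $a$ appears on $(n-N_a)/2$ edges, and hence on $(n+N_a)/2$ elements in all. So the colouring is equitable.

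\begin{proposition}\label{Prop_eq}
Let $k=d+1$. Then $\Erw[\Zeq]=\Theta(n^{-(k-1)/2}\Lambda^n)$, and Propositions~\ref{Prop_cyc} and~\ref{Prop_second} hold with $\Zeq$ in place of $Z$.
\end{proposition}

These statements are tailored to the following form of small subgraph conditioning.

\begin{theorem}[{Janson~\cite[Theorem 1]{Janson}}]\label{Thm_Janson}
Let $\lambda_l>0$ and $\delta_l\ge-1$ satisfy $\sum_l\lambda_l\delta_l^2<\infty$. Suppose that the integer variables $C_l\ge0$ converge jointly in distribution to independent Poisson variables $X_l$ with means $\lambda_l$. Suppose also that $Y\ge0$ has positive mean and satisfies the conclusions of Propositions~\ref{Prop_cyc} and~\ref{Prop_second}. Then, jointly with the convergence of the $C_l$,
$$\frac{Y}{\Erw[Y]}\to\prod_{l\ge1}(1+\delta_l)^{X_l}e^{-\lambda_l\delta_l}\qquad\text{in distribution}.$$
The product converges almost surely and in $L^2$, and it has mean $1$.
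\end{theorem}

\begin{proof}[Proof of Theorems~\ref{Thm_type} and~\ref{Thm_main}]
We will see in Lemma~\ref{Lem_spec} that $\delta_l\ge-1$ for all $l$. Since $k\ge4$, for $l\ge3$ we have
$$|\delta_l|\le(k^2-3k+1)t^6+2(k-1)t^3\le\tfrac5{64}+\tfrac34<1.$$
Moreover, $\delta_l=O(t^l)$ and $(d-1)t^2\le1/2$, so $\sum_l\lambda_l\delta_l^2<\infty$. Writing
$$W=\sum_{l\ge3}(X_l-\lambda_l)\ln(1+\delta_l)+\sum_{l\ge3}\lambda_l\bigl(\ln(1+\delta_l)-\delta_l\bigr),$$
we see that $W$ converges almost surely and in $L^2$.

Let $Y=Z$, or let $k=d+1$ and $Y=\Zeq$. The event $S=\{C_1=C_2=0\}$ has probability bounded away from $0$. By Theorem~\ref{Thm_Janson}, conditioned on $S$ the ratio $Y/\Erw[Y]$ converges in distribution to $\kappa e^W$, where $\kappa=e^{-\lambda_1\delta_1-\lambda_2\delta_2}$ and $\Erw[e^W]=1$. The ratio is bounded in $L^2$, so $\Erw[Y\mid S]\sim\kappa\Erw[Y]$. Hence, conditioned on $S$, the ratio $Y/\Erw[Y\mid S]$ converges in distribution to $e^W>0$. By Fact~\ref{Fact_cyc}, the choice $Y=Z$ gives Theorem~\ref{Thm_main} and the choice $Y=\Zeq$ gives Theorem~\ref{Thm_type}.
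\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
In a total $(d+1)$-colouring of a $d$-regular graph, the edges at $v$ carry all colours except that of $v$. So adjacent vertices see different sets and different sums. With only $d$ edge colours, all vertices would see the same set. This proves (1). Part (2) holds because, by Fact~\ref{Fact_cyc}, $G(n,d)$ has girth at least $g$ with probability bounded away from $0$. The random graph in (3) has density $Z_k/\Erw[Z_k]$ with respect to $G(n,d)$. This density converges in distribution to a positive variable of mean $1$, so Le Cam's first lemma gives mutual contiguity.
\end{proof}

\section{The first moment}

The first two moments have the same structure, so we set them up together. Let $r\in\{1,2\}$. An $r$-tuple of colourings assigns an element of $\Omega^r$ to each vertex and a state in $\cX^r$ to each half-edge. Two such states are compatible if they are so in each coordinate. Let $\cE_r$ be the set of ordered compatible pairs.

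\subsection{An exact formula}
Let $M=(M(x))_{x\in\cX^r}$ be a vector of non-negative integers with sum $dn$. Let $\pv(M)$, $\pe(M)$ and $p_0(M)$ be the probabilities that each state $x$ occurs exactly $M(x)$ times among, respectively,
\begin{itemize}
\item the $dn$ half-edge states of $n$ independent uniform elements of $\Omega^r$,
\item the $dn$ entries of $dn/2$ independent uniform elements of $\cE_r$,
\item $dn$ independent uniform elements of $\cX^r$.
\end{itemize}

\begin{lemma}\label{Lem_exact}
We have $\Erw[Z^r]=\Lambda^{rn}\sum_M\pv(M)\pe(M)/p_0(M)$.
\end{lemma}

\begin{proof}
There are $|\Omega|^{rn}\pv(M)$ maps $[n]\to\Omega^r$ with state counts $M$. Fix one. Listing the half-edges in random order produces a uniformly random sequence with counts $M$. There are $|\cX|^{rdn}p_0(M)$ such sequences, and in $|\cE_r|^{dn/2}\pe(M)$ of them all $dn/2$ pairs are compatible. Finally, $|\cE_r|=(k(k-1)(k-2))^r$.
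\end{proof}

\subsection{The transfer operator}
Define two symmetric stochastic matrices on $\cX$. The \emph{vertex step} $P$ moves $(a,c)$ to $(a,c')$ with $c'$ uniform in $[k]\setminus\{a,c\}$. The \emph{edge step} $Q$ moves $(a,c)$ to $(a',c)$ with $a'$ uniform in $[k]\setminus\{a,c\}$. Thus $P$ describes the passage between two half-edges of a vertex, and $Q$ the passage along an edge.

Let $H_r$ be the space of real functions on $\cX^r$ with mean zero, with the inner product given by the uniform distribution. Let $P_r$ and $Q_r$ be the restrictions of $P^{\otimes r}$ and $Q^{\otimes r}$ to $H_r$. Put $T_r=P_rQ_r$ and $T=T_1$.

\begin{lemma}\label{Lem_spec}
The eigenvalues of $T$ are $t^2$, with multiplicity $k^2-3k+1$, and $-te^{\pm i\theta}$, each with multiplicity $k-1$. Consequently $\delta_l=\tr T^l=\tr(PQ)^l-1\ge-1$. Moreover, $I+Q_r$ is positive definite.
\end{lemma}

\begin{proof}
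The functions $g(a)+h(c)$ with $\sum g=\sum h=0$ form a subspace of $H_1$ of dimension $2(k-1)$. Its orthogonal complement consists of the functions whose sum vanishes whenever either coordinate is fixed. This complement has dimension $k^2-3k+1$, and both $P$ and $Q$ act on it as multiplication by $-t$. On the first subspace we have
$$P:(g,h)\mapsto(g-th,\,-th),\qquad Q:(g,h)\mapsto(-tg,\,h-tg).$$
So $PQ$ acts there as $k-1$ copies of a $2\times2$ matrix with trace $t^2-2t$ and determinant $t^2$. Its eigenvalues are $-te^{\pm i\theta}$. We have $\tr(PQ)^l\ge0$ because $PQ$ has non-negative entries. Finally, the eigenvalues of $Q$ are $1$ and $-t$, so those of $Q_r$ are at least $-1/2$.
\end{proof}

In Section~\ref{Sec_constant} we prove the following formula.

\begin{proposition}\label{Prop_moments}
For $r\in\{1,2\}$ we have $\Erw[Z^r]\sim\Lambda^{rn}\det\bigl(I-(d-1)T_r\bigr)^{-1/2}$.
\end{proposition}

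\begin{proof}[Proof of Proposition~\ref{Prop_first}]
Combine the case $r=1$ with Lemma~\ref{Lem_spec}.
\end{proof}

\section{The second moment}

In this section we prove Propositions~\ref{Prop_moments}, \ref{Prop_second} and~\ref{Prop_eq}.

\subsection{Classifying the overlap}
We refine Lemma~\ref{Lem_exact} by recording the empirical distribution $\nu$ on $\Omega^r$ of the vertices and the empirical distribution $\eta$ on $\cE_r$ of the edges. Call a pair of probability distributions $(\nu,\eta)$ \emph{consistent} if the average of the laws of $x_1,\dots,x_d$ under $\nu$ equals the average of the two marginals of $\eta$. Denote this common distribution on $\cX^r$ by $m$. Then
\begin{equation}\label{eq_w}
\Erw[Z^r]=\Lambda^{rn}\sum_{\nu,\eta}w(\nu,\eta),\qquad w(\nu,\eta)=\frac{\pi_n(\nu)\,\pi_{dn/2}(\eta)}{\pi_{dn}(m)},
\end{equation}
where the sum is over the consistent pairs for which $n\nu$ and $(dn/2)\eta$ are integral. By~\eqref{eq_types}, $w=n^{O(1)}e^{-nF}$, where
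$$F(\nu,\eta)=D(\nu)+\frac d2D(\eta)-d\,D(m).$$
The heart of the proof is that $F$ has a unique and non-degenerate minimum at the uniform pair.

\begin{proposition}\label{Prop_entropy}
There is $\eps=\eps(d,k)>0$ such that $F(\nu,\eta)\ge\eps\,\bigl(D(\nu)+D(\eta)\bigr)$ for $r\in\{1,2\}$ and all consistent $(\nu,\eta)$.
\end{proposition}

Put $q=k-1$, so that $q\ge d\ge3$. The proof uses the constants
$$\beta_j=\frac{j\ln j}{\ln j!},\qquad
\gamma_3=0.278,\quad\gamma_4=0.195,\quad\gamma_5=0.15,\quad
\gamma_q=\frac1{(q-1)\ln(q-1)}\ \text{ for }q\ge6.$$

\begin{lemma}\label{Lem_constants}
For $q\ge3$ we have $0<\gamma_q<1/2$, $\beta_q<2$ and $(\frac12-\gamma_q)(\beta_{q+1}-1)+q\gamma_q<1$.
\end{lemma}

\begin{proof}
The first claim is clear, and the second holds because $q!^2>q^q$. Direct evaluation gives $\beta_4<1.745$, $\beta_5<1.681$, $\beta_6<1.635$ and $\beta_7<1.6$. For $j\ge7$ we have $(j+1)^{j+1}/j^j\le e(j+1)\le(j+1)^{8/5}$, so by induction $\beta_j\le1.6$ for all $j\ge7$. For $q=3,4,5,6$ the expression in the lemma is therefore less than $0.9994$, $0.988$, $0.973$ and $0.972$, respectively. For $q\ge7$ it is at most $0.3+7/(6\ln6)<0.96$.
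\end{proof}

\subsection{The contribution of an edge}
We write $|\cdot|$ for the Euclidean norm and $u$ for the uniform distribution on $[q]$. We need the location of the phase transition in the Curie--Weiss--Potts model~\cite{EllisWang,CET}, in the following form.

\begin{fact}\label{Fact_Potts}
For $q\ge3$, every probability distribution $p$ on $[q]$ satisfies
$$|p-u|^2\le K_qD(p),\qquad\text{where }K_q=\frac{q-2}{(q-1)\ln(q-1)}.$$
\end{fact}

For a probability distribution $\rho$ on $[q]\times[q]$, let $(1-1/q)^2g(\rho)$ be the probability that two independent samples from $\rho$ differ in both coordinates.

\begin{lemma}\label{Lem_AN}
For every $q\ge3$ and every $\rho$ we have $g(\rho)\le\exp(2\gamma_qD(\rho))$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha'$ be the row and column marginals of $\rho$. Write $\rho_{ij}=\alpha_ip_{ij}$, where each $p_i=(p_{ij})_j$ is a probability distribution. Put
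$$b_i=|p_i-u|^2,\qquad B=\sum_i\alpha_ib_i,\qquad \sigma=|\alpha-u|,\qquad \tau=\max_i\alpha_i-\frac1q.$$
Then $b_i$ and $B$ lie in $[0,1-1/q]$. Also $\sigma^2\ge\tau^2q/(q-1)$, because the entries of $\alpha-u$ sum to zero. By the chain rule and Fact~\ref{Fact_Potts},
\begin{equation}\label{eq_Dlower}
K_qD(\rho)=K_q\Bigl(D(\alpha)+\sum_i\alpha_iD(p_i)\Bigr)\ge\sigma^2+B.
\end{equation}
Inclusion--exclusion gives $(1-1/q)^2g(\rho)=1-|\alpha|^2-|\alpha'|^2+|\rho|^2$. Here $|\alpha|^2=1/q+\sigma^2$, $|\alpha'|^2\ge1/q$ and $|\rho|^2=\sum_i\alpha_i^2(b_i+1/q)$. Hence
\begin{equation}\label{eq_g}
g(\rho)\le1+\Bigl(\frac q{q-1}\Bigr)^2\Gamma,\qquad\text{where }\Gamma=\sum_i\alpha_i^2b_i-\Bigl(1-\frac1q\Bigr)\sigma^2.
\end{equation}
We distinguish three cases. In the last two we use the bound $\Gamma\le(1/q+\tau)B-\tau^2$.

\smallskip\noindent\emph{Case 1: $q\ge6$.}
Since $\alpha_i^2\le(\alpha_i-1/q)^2+2\alpha_i/q$ and $b_i\le1-1/q$, we have $\Gamma\le2B/q$. Thus~\eqref{eq_Dlower} and~\eqref{eq_g} yield
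$$g(\rho)\le1+\frac{2qK_q}{(q-1)^2}D(\rho)\le1+2\gamma_qD(\rho).$$

\smallskip\noindent\emph{Case 2: $q\in\{4,5\}$.}
Maximising over $\tau$ gives $\Gamma\le B/q+B^2/4$. Let $c=0.64$ if $q=4$ and $c=0.55$ if $q=5$. We claim that
$$\Bigl(\frac q{q-1}\Bigr)^2\Bigl(\frac1q+\frac B4\Bigr)\le c+\frac{c^2}2B\qquad\text{for }0\le B\le1-\frac1q.$$
Both sides are linear in $B$, so it suffices to check the endpoints. For $q=4$ the two inequalities read $4/9\le0.64$ and $7/9\le0.7936$. For $q=5$ they read $5/16\le0.55$ and $5/8\le0.671$. Hence $g(\rho)\le1+cB+c^2B^2/2\le e^{cB}$. Now apply~\eqref{eq_Dlower} and note that $cK_q\le2\gamma_q$, because $K_4<0.607$ and $K_5<0.542$.

\smallskip\noindent\emph{Case 3: $q=3$.}
Here $g(\rho)\le1+0.75B+2.25\tau B-2.25\tau^2$. With $c=0.77$ and $\sigma^2\ge1.5\tau^2$ we have
$$e^{c(B+\sigma^2)}\ge1+0.77B+0.29645B^2+0.076B^3+1.155\tau^2.$$
Since $2.25\tau B-3.405\tau^2\le0.3717B^2$ for all $\tau$, it follows that
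$$e^{c(B+\sigma^2)}-g(\rho)\ge B\,\bigl(0.02-0.0753B+0.076B^2\bigr).$$
The right side is non-negative, because $0.0753^2<4\cdot0.02\cdot0.076$. Finally, $cK_3=0.77/(2\ln2)<0.556=2\gamma_3$, and~\eqref{eq_Dlower} completes the proof.
\end{proof}

From now on $\gamma=\gamma_q$. For $r=2$ we write a state as $(a,c)$, where $a=(a^1,a^2)$ is the pair of vertex colours and $c=(c^1,c^2)$ is the pair of edge colours. Let $\bar m$ be the law of $c$ under $m$.

\begin{lemma}\label{Lem_edge}
For $r=2$ and every consistent $(\nu,\eta)$ we have
$$2D(m)-D(\eta)\le(1-2\gamma)D(\bar m)+2\gamma D(m).$$
\end{lemma}

\begin{proof}
Averaging $\eta$ with its reversal preserves $m$ and does not increase $D(\eta)$. So we may assume that $\eta$ is symmetric, with both marginals equal to $m$. Condition on the pair $c$ of edge colours. Let $\rho_c$ be the conditional law of $a$ under $m$. It lives on $([k]\setminus\{c^1\})\times([k]\setminus\{c^2\})$, which we identify with $[q]\times[q]$. Let $\eta_c$ be the conditional law under $\eta$ of the vertex colours $(a,a')$ at the two ends, regarded as a distribution on the pairs that differ in both coordinates. The chain rule gives
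$$D(m)=D(\bar m)+\sum_c\bar m(c)D(\rho_c),\qquad D(\eta)=D(\bar m)+\sum_c\bar m(c)D(\eta_c).$$
Both marginals of $\eta_c$ equal $\rho_c$. Writing $\mathrm{KL}$ for relative entropy, we therefore have
$$D(\eta_c)=2D(\rho_c)+\mathrm{KL}(\eta_c\,\|\,\rho_c\otimes\rho_c)+2\ln(1-1/q).$$
The support of $\eta_c$ has $\rho_c\otimes\rho_c$-measure at most $(1-1/q)^2g(\rho_c)$. By Jensen's inequality and Lemma~\ref{Lem_AN},
$$D(\eta_c)\ge2D(\rho_c)-\ln g(\rho_c)\ge(2-2\gamma)D(\rho_c).$$
Hence $2D(m)-D(\eta)\le D(\bar m)+2\gamma\bigl(D(m)-D(\bar m)\bigr)$.
\end{proof}

\subsection{The contribution of a vertex}
We use the following inequality of Bristiel and Caputo. It is the case of blocks of size $j-1$ in~\cite[Theorem 1.9]{BC}.

\begin{theorem}[\cite{BC}]\label{Thm_BC}
If $f$ is a random permutation of $[j]$ with an arbitrary law, where $j\ge2$, then $\sum_{i=1}^jD(f(i))\le\beta_jD(f)$.
\end{theorem}

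\begin{corollary}\label{Cor_BC}
Let $f^1,f^2$ be random injections from a set $J$ into sets of size $j\ge2$, with an arbitrary joint law. Then
$$\sum_{i\in J}D\bigl(f^1(i),f^2(i)\bigr)\le\beta_jD(f^1,f^2).$$
\end{corollary}

\begin{proof}
Extending a random injection uniformly to a bijection does not change $D$. So Theorem~\ref{Thm_BC} holds for injections too. Apply it to $f^1$, and to $f^2$ given $f^1$. By the chain rule and convexity,
\begin{align*}
\beta_jD(f^1,f^2)&\ge\sum_{i\in J}\Bigl(D(f^1(i))+\Erw\,D\bigl(f^2(i)\mid f^1\bigr)\Bigr)\\
&\ge\sum_{i\in J}\Bigl(D(f^1(i))+\Erw\,D\bigl(f^2(i)\mid f^1(i)\bigr)\Bigr)=\sum_{i\in J}D\bigl(f^1(i),f^2(i)\bigr).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_entropy}]
Taking the product with an independent uniform second coordinate changes none of $D(\nu)$, $D(\eta)$ and $D(m)$. So the case $r=1$ follows from the case $r=2$, which we now treat.

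Let $\omega\in\Omega^2$ have law $\nu$, and let $\omega_i\in[k]^2$ be its pair of colours in position $i$. By Lemma~\ref{Lem_edge} and convexity, $F\ge D(\nu)-U$, where
$$U=\Bigl(\frac12-\gamma\Bigr)\sum_{i=1}^dD(\omega_i)+\gamma\sum_{i=1}^dD(x_i(\omega)).$$
Put $A=D(\omega_0)$, so that $0\le A\le D(\nu)$. Corollary~\ref{Cor_BC} with $J=\{0,\dots,d\}$ and $j=k$ gives
$$\sum_{i=1}^dD(\omega_i)\le\beta_kD(\nu)-A.$$
Given $\omega_0$, the remaining colours form a pair of injections from $[d]$ into sets of size $q$. Corollary~\ref{Cor_BC} and the chain rule therefore give
$$\sum_{i=1}^dD(x_i(\omega))\le dA+\beta_q\bigl(D(\nu)-A\bigr).$$
The resulting bound on $U$ is linear in $A$. Evaluating it at $A=0$ and at $A=D(\nu)$, we obtain
$$U\le D(\nu)\cdot\max\Bigl\{\Bigl(\frac12-\gamma\Bigr)\beta_k+\gamma\beta_q,\ \Bigl(\frac12-\gamma\Bigr)(\beta_k-1)+d\gamma\Bigr\}.$$
Since $k=q+1$ and $d\le q$, Lemma~\ref{Lem_constants} shows that the maximum is less than $1$. Thus $F\ge\eps_1D(\nu)$ for some $\eps_1>0$. Finally, $D(m)\le D(\nu)$, and so
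$$\frac d2D(\eta)=F-D(\nu)+d\,D(m)\le\Bigl(1+\frac d{\eps_1}\Bigr)F.\qedhere$$
\end{proof}

\subsection{Calculating the constant}\label{Sec_constant}
We centre and rescale a count vector $M$ by defining $y=y(M)\in H_r$ through
$$M(x)=\frac{dn+\sqrt{dn}\,y(x)}{|\cX|^r}.$$
Then $\langle y,f\rangle=(dn)^{-1/2}\sum_xM(x)f(x)$ for $f\in H_r$. Hence $y$ is centred under each of $p_0$, $\pe$ and $\pv$, and its covariance operators are, respectively,
\begin{equation}\label{eq_cov}
I,\qquad I+Q_r,\qquad\Sigma=I+(d-1)P_r.
\end{equation}
A \emph{class} is the set of all states with a given $r$-tuple $c\in[k]^r$ of edge colours. We call $M$ \emph{even} if its sum over each class is even. Clearly $\pe(M)=0$ unless $M$ is even.

\begin{lemma}\label{Lem_local}
Fix $R>0$ and put $G=(I+Q_r)^{-1}-I$. Uniformly over even $M$ with $\|y\|\le R$,
$$\frac{\pe(M)}{p_0(M)}\sim2^{k^r-1}\det(I+Q_r)^{-1/2}\exp\Bigl(-\frac12\langle y,Gy\rangle\Bigr).$$
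\end{lemma}

\begin{proof}
Both $p_0$ and $\pe$ are laws of sums of independent, identically distributed, bounded lattice vectors. For $p_0$, the differences of the possible summands generate the lattice $L_0$ of integer vectors with sum zero.

For $\pe$, the summands are $e_x+e_{x'}$ with $x,x'$ compatible. Since $q\ge3$, any two states $x,z$ in the same class are compatible with a common state. So $e_x-e_z$ is a difference of summands. Modulo these vectors, the remaining differences are $2e_x-2e_z$ with $x,z$ in different classes. Hence the differences generate the lattice of even vectors in $L_0$, which has index $2^{k^r-1}$.

The claim now follows from~\eqref{eq_cov}, Lemma~\ref{Lem_spec} and the local central limit theorem for lattice vectors~\cite[Theorem 22.1]{BR}.
\end{proof}

\begin{lemma}\label{Lem_parity}
Under $\pv$, the probability that $M$ is even tends to $2^{1-k^r}$. Conditioned on this event, $y$ converges in distribution to a centred Gaussian with covariance $\Sigma$.
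\end{lemma}

\begin{proof}
For $S\subseteq[k]^r$ let $M(S)$ be the sum of $M$ over the classes in $S$. Then
\begin{equation}\label{eq_char}
\mathbf 1\{M\text{ is even}\}=2^{-k^r}\sum_{S\subseteq[k]^r}(-1)^{M(S)}.
\end{equation}
If $S=\emptyset$ or $S=[k]^r$, then $(-1)^{M(S)}=1$, as $dn$ is even. For any other $S$ there are $c\in S$ and $c'\notin S$ that differ in every coordinate, since the graph joining such tuples is connected. Take $\omega\in\Omega^r$ with $\omega_0=c'$ and $\omega_1=c$. Exchanging $\omega_0$ and $\omega_1$ changes the parity of $|\{i\in[d]:\omega_i\in S\}|$. So this parity is not constant on $\Omega^r$, and for fixed $f\in H_r$ the expectation $\Erw[(-1)^{M(S)}e^{i\langle y,f\rangle}]$ is exponentially small. By~\eqref{eq_char} and the central limit theorem,
$$\Erw\bigl[\mathbf 1\{M\text{ is even}\}\,e^{i\langle y,f\rangle}\bigr]\to2^{1-k^r}e^{-\langle f,\Sigma f\rangle/2}.\qedhere$$
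\end{proof}

It remains to discard large $y$. Call a pair $(\nu,\eta)$ in~\eqref{eq_w} \emph{central} if $D(\nu)+D(\eta)\le n^{-1/2}$. Regard the pairs as integer points $z=(n\nu,(dn/2)\eta)$. By the proof of Lemma~\ref{Lem_local}, the map $\eta\mapsto m$ has full rank $|\cX|^r-1$. So the points $z$ lie in an affine space of dimension
$$h=(|\Omega|^r-1)+(|\cE_r|-1)-(|\cX|^r-1).$$

\begin{lemma}\label{Lem_tail}
The pairs that are not central have total weight $\exp(-\Omega(\sqrt n))$. Moreover, there is $c>0$ such that for every $R\ge0$ the central pairs with $\|y\|\ge R$ in any affine subspace of dimension $h-j$ have total weight $O(n^{-j/2}e^{-cR^2})$.
\end{lemma}

\begin{proof}
There are polynomially many pairs, so the first claim follows from Proposition~\ref{Prop_entropy}. For a central pair, $\nu$, $\eta$ and $m$ are within $o(1)$ of uniform. Let $z_0$ correspond to the uniform pair. By~\eqref{eq_types}, Proposition~\ref{Prop_entropy} and Pinsker's inequality, there is $c'>0$ such that
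$$w(\nu,\eta)=O\bigl(n^{-h/2}\exp(-2c'|z-z_0|^2/n)\bigr).$$
If $\|y\|\ge R$, then $|z-z_0|=\Omega(R\sqrt n)$. Finally, the sum of $\exp(-c'|z-z_0|^2/n)$ over the integer points of an affine space of dimension $h-j$ is $O(n^{(h-j)/2})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_moments}]
Let $Y$ be a centred Gaussian with covariance $\Sigma$. By Lemmas~\ref{Lem_local} and~\ref{Lem_parity}, the terms with $\|y\|\le R$ in the sum of Lemma~\ref{Lem_exact} contribute in the limit
$$\det(I+Q_r)^{-1/2}\,\Erw\bigl[e^{-\langle Y,GY\rangle/2}\,\mathbf 1\{\|Y\|\le R\}\bigr].$$
By Lemma~\ref{Lem_tail} with $j=0$, this stays bounded as $R\to\infty$, and the other terms contribute $O(e^{-cR^2})+o(1)$. So the Gaussian integral is finite, and
$$\frac{\Erw[Z^r]}{\Lambda^{rn}}\to\det(I+Q_r)^{-1/2}\det(I+\Sigma G)^{-1/2}.$$
To finish, observe that
\begin{equation}\label{eq_det}
(I+\Sigma G)(I+Q_r)=I+Q_r-\Sigma Q_r=I-(d-1)T_r.\qedhere
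\end{equation}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_second}]
We have the orthogonal decomposition
\begin{equation}\label{eq_split}
H_2=(H_1\otimes1)\oplus(1\otimes H_1)\oplus(H_1\otimes H_1).
\end{equation}
It is preserved by $P_2$ and $Q_2$, and $T_2$ acts on the three summands as $T$, $T$ and $T\otimes T$. By Lemma~\ref{Lem_spec}, the spectral radius of $(d-1)\,T\otimes T$ is $(d-1)t^2\le1/2$. Hence Proposition~\ref{Prop_moments} yields
\begin{equation}\label{eq_ratio}
\frac{\Erw[Z^2]}{\Erw[Z]^2}\to\det\bigl(I-(d-1)\,T\otimes T\bigr)^{-1/2}
=\exp\Bigl(\sum_{l\ge1}\frac{(d-1)^l}{2l}(\tr T^l)^2\Bigr)=\exp\Bigl(\sum_{l\ge1}\lambda_l\delta_l^2\Bigr).\qedhere
\end{equation}
\end{proof}

\subsection{Fixing the colour densities}
In this last subsection $k=d+1$.

\begin{proof}[Proof of Proposition~\ref{Prop_eq}]
Let $\mathcal A_r$ be the event that each of the $r$ colourings has vertex colour counts $N_1,\dots,N_k$. It is determined by $M$, and $\Erw[(\Zeq)^r]$ is given by the sum in Lemma~\ref{Lem_exact} restricted to $\mathcal A_r$. Under $\pv$ this event has probability $\zeta^r$, where $\zeta=\Theta(n^{-(k-1)/2})$.

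For $r=1$, every vertex of colour $a$ has exactly one half-edge in each state $(a,c)$. So $\mathcal A_1$ forces $M(a,c)=N_a$. This vector is even, as its class sums are $n-N_c$, and it has $y=o(1)$. Lemma~\ref{Lem_local} gives
\begin{equation}\label{eq_eq1}
\Erw[\Zeq]\sim\Lambda^n\,\zeta\,2^{k-1}\det(I+Q_1)^{-1/2}.
\end{equation}

Now let $r=2$. On $\mathcal A_2$, the components of $y$ in the first two summands of~\eqref{eq_split} are $o(1)$. We determine the joint limit of the third component and the parities. Call $S\subseteq[k]^2$ \emph{flat} if its indicator has the form $s(c^1)+s'(c^2)$ modulo $2$. There are $2^{2k-1}$ flat sets. For flat $S$ we have $(-1)^{M(S)}=1$ on $\mathcal A_2$, because every $n-N_c$ is even.

If $S$ is not flat, then it contains an odd number of the four cells of some $2\times2$ subarray. Give the first two half-edges of a vertex the colour pairs on a diagonal of this subarray. Exchanging their colours in the second colouring changes the parity of $|\{i\in[d]:\omega_i\in S\}|$ and leaves $\omega_0$ unchanged.

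Fix $f\in H_1\otimes H_1$. Fourier inversion in the vertex colour counts expresses
\begin{equation}\label{eq_fourier}
\Erw\bigl[\mathbf 1_{\mathcal A_2}\,(-1)^{M(S)}\,e^{i\langle y,f\rangle}\bigr]
\end{equation}
as the integral over a torus of dimension $2(k-1)$ of a phase times the $n$th power of a one-vertex characteristic function. If $S$ is not flat, the exchange above shows that this function is bounded away from $1$ in modulus on the whole torus. So~\eqref{eq_fourier} is exponentially small. If $S$ is flat, we may drop the sign. By~\eqref{eq_split}, $\langle y,f\rangle$ is uncorrelated with the vertex colour counts. The usual expansion around the origin of the torus then shows that~\eqref{eq_fourier} equals $\zeta^2(e^{-\langle f,\Sigma f\rangle/2}+o(1))$.

By~\eqref{eq_char}, given $\mathcal A_2$ the vector $M$ is therefore even with probability tending to $2^{2k-1-k^2}$. Given also that $M$ is even, $y$ converges to a centred Gaussian on $H_1\otimes H_1$ whose covariance is the restriction of $\Sigma$.

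The event $\mathcal A_2$ imposes $2(k-1)$ independent linear conditions on $\nu$. So Lemma~\ref{Lem_tail} with $j=2(k-1)$ bounds the contribution of $\|y\|\ge R$ by $\zeta^2(O(e^{-cR^2})+o(1))$. We can now repeat the proof of Proposition~\ref{Prop_moments}, applying~\eqref{eq_det} on $H_1\otimes H_1$. The other two summands of~\eqref{eq_split} each contribute a factor $\det(I+Q_1)^{-1/2}$ through Lemma~\ref{Lem_local}. Thus
$$\Erw[(\Zeq)^2]\sim\Lambda^{2n}\,\zeta^2\,2^{2k-2}\det(I+Q_1)^{-1}\det\bigl(I-(d-1)\,T\otimes T\bigr)^{-1/2}.$$
Together with~\eqref{eq_eq1} and the identity in~\eqref{eq_ratio}, this gives the second moment. The cycle counts are treated in the appendix.
\end{proof}

\appendix
\section{Counting short cycles}

\begin{proof}[Proof of Proposition~\ref{Prop_cyc}, for both $Z$ and $\Zeq$]
The ratio in question is the expectation of $\prod_l(C_l)_{j_l}$ when a configuration and a colouring counted by $Z$ (or $\Zeq$) are chosen uniformly among all such pairs. This product is at most $n^{O(1)}$, and the first moment is $n^{O(1)}\Lambda^n$. So by Lemma~\ref{Lem_tail} we may assume that $(\nu,\eta)$ is central.

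Condition on the map $[n]\to\Omega$ and on the number of edges joining each two compatible states. The matching of half-edges is then uniform subject to these numbers. Since $\nu$ and $\eta$ are asymptotically uniform, the following hold.
\begin{itemize}
\item The number of ordered pairs of distinct half-edges at a common vertex with states $(x,x')$ is $(1+o(1))\,nd(d-1)P(x,x')/|\cX|$.
\item There are $(1+o(1))\,dn/|\cX|$ half-edges in each state, and $(1+o(1))\,dn\,Q(x,x')/|\cX|$ edges between states $x$ and $x'$. Hence a bounded number of disjoint pairs of half-edges, with states $(x,x')$, are all matched with probability asymptotic to the product of the factors $|\cX|Q(x,x')/(dn)$.
\end{itemize}
A rooted, oriented $l$-cycle enters its $s$th vertex through a half-edge in some state $x_s$ and leaves through one in some state $x_s'$. With $x_{l+1}=x_1$, the expected number of such cycles tends to
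$$(d-1)^l\sum_{x_1,x_1',\dots,x_l,x_l'}\ \prod_{s=1}^lP(x_s,x_s')\,Q(x_s',x_{s+1})=(d-1)^l\tr(PQ)^l.$$
Dividing by $2l$ and using Lemma~\ref{Lem_spec}, we find that the expectation of $C_l$ tends to $\lambda_l(1+\delta_l)$.

For sequences of vertex-disjoint cycles the same computation factorises. If the cycles in a sequence are distinct but not disjoint, their union has more edges than vertices. Each edge costs a factor $O(1/n)$, so such sequences contribute $O(1/n)$ in total.
\end{proof}

\end{document}
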